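\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,tikz-cd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmstar}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}

\title{A short proof of the classification of bigerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Kottke and Melrose on bigerbes classifies them by a degree four cohomology class and determines which classes occur on a given locally split square. We prove it without constructing compatible covers and without spectral sequences. When Godement's cochains are used in place of \v Cech cochains, every bigerbe is presented by three cochains on the corners of its square, subject to one equation, and the theorem can be read off from that equation. One clause needs a correction. A bigerbe with vanishing class becomes trivial when the top corner of its square is replaced by an open cover, but an example over the 2-sphere shows that it need not be trivial on the original square.
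\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\begingroup
\renewcommand{\theequation}{\arabic{equation}}

Murray's bundle gerbes \cite{Murray} do for integral 3-classes what line bundles do for 2-classes, and they are classified by these up to stable isomorphism \cite{MS}. In degree four there are Stevenson's bundle 2-gerbes \cite{Stevenson} and the more rigid \emph{bigerbes} of Kottke and Melrose \cite{KM}. This note gives a short proof of the main theorem of \cite{KM}, the classification of bigerbes.

A continuous map is \emph{locally split} if it has a continuous section near each point of its target. A commutative square
\begin{equation}\label{E:square}
\begin{tikzcd}
Y_2 \ar[d] & W \ar[l] \ar[d]\\
X & Y_1 \ar[l]
\end{tikzcd}
\end{equation}
is called locally split if the three maps $Y_1\to X$, $Y_2\to X$ and $W\to Y_1\times_XY_2$ are. Fiber products in the two directions give spaces $W^{[m,n]}$, and alternating sums of pullbacks give commuting differentials $d_1$ and $d_2$. A bigerbe is a line bundle $L\to W^{[2,2]}$ with compatible trivializations of $d_1L$ and $d_2L$. It has a characteristic class
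\[
G(L)\in H^3(X;\bbC^*)\cong H^4(X;\bbZ),
\]
where a coefficient group always stands for the sheaf of continuous maps into it.

\begin{thmstar}[Thm.~\ref{T:class}, Thm.~\ref{T:rep}]\mbox{}
\begin{enumerate}[{\normalfont (i)}]
\item The class $G(L)$ is compatible with pullbacks, morphisms, products and inverses. It is zero exactly when $L$ has a trivialization on a refinement of its square, and replacing $W$ by an open cover then suffices. Two bigerbes over $X$ have equal classes exactly when they are stably isomorphic.
\item A class on $X$ is realized by a bigerbe on the square \eqref{E:square} exactly when its pullbacks to $Y_1$ and $Y_2$ have primitives whose difference on $W$ is exact.
\end{enumerate}
\end{thmstar}

Two points in this statement need comment. First, \cite{KM} asserts that $G(L)=0$ implies triviality, with no mention of refinement. This is correct if triviality is understood up to the `strong isomorphisms' of that paper, which are allowed to change the square. On a fixed square it is false, even for manifolds (Example~\ref{X:sphere}), and Proposition~\ref{P:kappa} identifies the remaining obstruction.

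Second, we prove the theorem in $H^3(X;\bbC^*)$ for arbitrary topological spaces. The passage to integer coefficients is by the Bockstein isomorphism, which \cite{KM} uses without stating a hypothesis. For this translation alone we make the usual assumption that the four spaces in \eqref{E:square} are paracompact Hausdorff. Nothing is assumed about their fiber products.

The only earlier proof known to us is the original one. It requires \v Cech cochains which are exact for $d_1$ and $d_2$. In the corrected version of \cite{KM} this is arranged by constructing `admissible' covers, first for maps, then for squares, then for all the fiber products. The class is extracted from the resulting triple complex by spectral sequences.

We use the cochains of Godement's resolution \cite{Godement} instead. Such a cochain is an arbitrary family of germs, one at each point. Local sections can therefore be chosen independently at different points, and exactness is immediate. A short lemma on double complexes then shows that bigerbes on \eqref{E:square} are presented by the solutions of
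\begin{equation}\label{E:intro}
\delta w=b_1-b_2,\qquad w\in C^1(W),\quad b_i\in C^2(Y_i).
\end{equation}
The cocycle $\delta b_1=\delta b_2$ lives on $X$ and represents $G(L)$. Part (ii) of the theorem restates \eqref{E:intro}, and naturality holds because solutions can be pulled back and added. The rest of (i) comes from the local exactness of cocycles.

Several ingredients are borrowed. The contracting homotopy in Proposition~\ref{P:exact} is Murray's for differential forms \cite[\S8]{Murray}, with a pointwise choice replacing the partition of unity. The result is a cochain form of cohomological descent \cite[\S5]{Deligne}. Lemma~\ref{L:dd} is an easy relative of the $\partial\bar\partial$-lemma \cite[\S5]{DGMS}. The idea of representing $L$ by a cocycle killed by both $d_i$ is due to Kottke and Melrose, and a \v Cech version of \eqref{E:intro} appears in their proof of (ii). The step from triviality to stable isomorphism is adapted from \cite{MS}. Related models are Schr\"oer's rigidified torsors on hypercoverings \cite{Schroer} and the rigid bundle 2-gerbes of Roberts and Vozzo \cite{RV}. No result of \cite{KM} is used, and its applications to loop spaces are not treated here.

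Section~\ref{S:sheaf} sets up cochains and their relation to line bundles. The lemma on double complexes is in \S\ref{S:squares}, and the definitions concerning bigerbes are recalled in \S\ref{S:defs}. The two parts of the theorem are proved in \S\ref{S:class} and \S\ref{S:rep}, and \S\ref{S:cech} checks that our conventions match the \v Cech ones. Section~\ref{S:refine}, which is not needed for the proof, shows why refinements must be allowed.
\endgroup

\section{Sheaf theory}\label{S:sheaf}

\subsection{Cochains and locally split maps}

Let $A$ be $\bbZ$, $\bbC$ or $\bbC^*$, written additively in every case. When $A$ is not displayed it is $\bbC^*$. On a space $Z$, let $\cF^0$ be the sheaf of continuous maps to $A$, and define sheaves inductively by
\[
\cC^r(U)=\prod_{z\in U}\cF^r_z,\qquad \cF^{r+1}=\cC^r/\cF^r .
\]
With the composites $\delta:\cC^r\to\cF^{r+1}\to\cC^{r+1}$, this is the canonical flabby resolution of $\cF^0$ \cite[II.4.3]{Godement}. Thus the complex $C^r(Z;A)=\cC^r(Z)$ computes the sheaf cohomology $H^r(Z;A)$. Its 0-cocycles are the continuous functions, and its cocycles of positive degree are locally exact.

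A continuous map $f:Z'\to Z$ pulls back sections of $\cF^0$. Once it acts on $\cF^r$, and hence on stalks, the formula
\begin{equation}\label{E:pull}
(f^*c)_{z}=f^*(c_{f(z)})
\end{equation}
extends the action to $\cC^r$, and so to the quotient $\cF^{r+1}$. This makes the complex $C^\bullet(Z;A)$ a contravariant functor of $Z$.

For $\pi:Y\to X$, let $Y^{[k]}$ be the $k$-fold fiber product, with $Y^{[0]}=X$. Fiber products may be taken in all spaces or in compactly generated Hausdorff spaces. Let $\pi_j:Y^{[k+1]}\to Y^{[k]}$, $0\le j\le k$, omit the $j$th entry, and put $d=\sum_j(-1)^j\pi_j^*$.

\begin{prop}\label{P:exact}
If $\pi$ is locally split, then for each $r$ the complex
\[
0\to C^r(X)\xrightarrow{d}C^r(Y)\xrightarrow{d}C^r(Y^{[2]})\xrightarrow{d}\cdots
\]
is exact.
\end{prop}

\begin{proof}
For each $x\in X$ choose a section of $\pi$ on an open neighborhood $U_x$. Over $U_x$, let $t_x:Y^{[k]}\to Y^{[k+1]}$ insert the value of this section as a new zeroth entry. Then $\pi_0t_x=1$ and $\pi_jt_x=t_x\pi_{j-1}$ for $j\ge1$, so $t_x^*d+dt_x^*=1$ over $U_x$. Define
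\[
(hc)_p=(t_x^*c)_p,\qquad\text{where $x$ is the image of $p$ in $X$},
\]
with $h=0$ on $C^r(X)$. By \eqref{E:pull}, the components of $dc$ over $x$ depend only on the components of $c$ over $x$. Hence $hd+dh=1$.
\end{proof}

\subsection{Framed line bundles}

By a \emph{frame} of a complex line bundle $L\to Z$ we mean an arbitrary family $\sigma=(\sigma_z)_{z\in Z}$, where $\sigma_z$ is a germ at $z$ of a nonvanishing continuous section. Frames always exist, and they pull back as in \eqref{E:pull}. We write their tensor products and duals as sums and negatives. Two frames of $L$ differ by an element of $C^0(Z)$.

A frame determines a cocycle $\delta\sigma\in C^1(Z)$ by the local formula
\[
\delta\sigma=\delta(\sigma-\tau),
\]
where $\tau$ is any nonvanishing continuous local section. The choice of $\tau$ is immaterial because $\delta$ kills continuous functions. The assignment $\sigma\mapsto\delta\sigma$ is additive and commutes with pullback, and $\delta\sigma=0$ if and only if $\sigma$ is a continuous section.

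\begin{lem}\label{L:frames}
Every cocycle $c\in C^1(Z)$ equals $\delta\sigma$ for a framed line bundle $(L,\sigma)$, which is unique up to isomorphism of framed bundles.
\end{lem}

\begin{proof}
Write $c=\delta f_U$ on the sets $U$ of an open cover. The differences $f_U-f_V$ are continuous functions, so there is a line bundle with local sections $\tau_U$ satisfying $\tau_V-\tau_U=f_U-f_V$. The frames $\tau_U+f_U$ glue to the required $\sigma$. If also $c=\delta\sigma'$ for $(L',\sigma')$, then $\sigma'-\sigma$ is a continuous section of $L'\otimes L^{-1}$. It is an isomorphism taking $\sigma$ to $\sigma'$.
\end{proof}

Let $\pi:Y\to X$ be locally split. For $L\to Y^{[k]}$ put $dL=\bigotimes_j\pi_j^*L^{(-1)^j}$. The factors of $d^2L$ cancel in pairs, which gives it a canonical section. A frame $\sigma$ of $L$ induces a frame $d\sigma$ of $dL$ with $\delta d\sigma=d\delta\sigma$, and $d^2\sigma$ is the canonical section. Call a nonvanishing continuous section $s$ of $dL$ \emph{simplicial} if $ds$ is the canonical section.

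\begin{lem}\label{L:simplicial}
The simplicial sections of $dL$ are precisely the frames $d\sigma$, where $\sigma$ is a frame of $L$ with $d\delta\sigma=0$.
\end{lem}

\begin{proof}
The condition $d\delta\sigma=0$ says that $d\sigma$ is continuous, and it is then simplicial. Conversely, let $s$ be simplicial and let $\sigma$ be any frame. The 0-cochain $d\sigma-s$ is killed by $d$, so it equals $df$ by Proposition~\ref{P:exact}. Thus $s=d(\sigma-f)$.
\end{proof}

\section{Bigerbes}\label{S:bigerbes}

\subsection{Cochains on a split square}\label{S:squares}

Fix a locally split square \eqref{E:square}. For $m,n\ge0$, a point of the fiber product $W^{[m,n]}$ consists of a point $x\in X$, points $y_1,\dots,y_m\in Y_1$ and $y'_1,\dots,y'_n\in Y_2$ over $x$, and a point of $W$ over each pair $(y_i,y'_j)$. The spaces with $m,n\le1$ form the original square.

The space $W^{[m,n]}$ is the $n$-fold fiber product of $W^{[m,1]}\to W^{[m,0]}$. This map is locally split: choose $y'_1$ by a local section of $Y_2\to X$, and then lift each $(y_i,y'_1)$ by a local section of $W\to Y_1\times_XY_2$. The same holds with the indices exchanged. So for fixed $r$ the groups $C^{m,n}=C^r(W^{[m,n]})$ carry commuting differentials $d_1$ and $d_2$, raising $m$ and $n$ respectively. With $C^{m,n}=0$ for negative indices, both differentials are exact by Proposition~\ref{P:exact}.

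\begin{lem}\label{L:dd}
If $c\in C^{m,n}$ and $d_1c=d_2c=0$, then $c=d_1d_2e$ for some $e\in C^{m-1,n-1}$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$ the map $d_2$ is injective, so $c=0$. For $n>0$ write $c=d_2b$. Both differentials kill $d_1b\in C^{m+1,n-1}$, so $d_1b=d_1d_2e'$ by induction. Hence $b-d_2e'=d_1e$ for some $e$, and $c=d_1d_2e$.
\end{proof}

Since pullback by a locally split map is injective, we regard $C^\bullet(X)$ and the $C^\bullet(Y_i)$ as subcomplexes of $C^\bullet(W)$. In $C^r(W)$ we then have $C^r(Y_1)=\ker d_2$ and $C^r(Y_2)=\ker d_1$, and moreover
\begin{equation}\label{E:lattice}
C^r(Y_1)\cap C^r(Y_2)=C^r(X),\qquad C^r(Y_1)+C^r(Y_2)=\ker d_1d_2 .
\end{equation}
The first equality is Lemma~\ref{L:dd} for $m=n=1$. For the second, suppose $d_1d_2c=0$. The lemma applied to $d_1c$ gives $d_1c=d_1d_2e$, so $c$ is the sum of $d_2e\in\ker d_2$ and $c-d_2e\in\ker d_1$. The opposite inclusion is clear.

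\subsection{Definitions}\label{S:defs}

The following notions are those of \cite[\S4.2]{KM}.

\begin{defn}
A \emph{bigerbe} on a locally split square is a line bundle $L\to W^{[2,2]}$ together with a $d_i$-simplicial section $s_i$ of $d_iL$ for $i=1,2$, such that $d_2s_1=d_1s_2$. Isomorphisms of bigerbes on the same square are required to preserve $s_1$ and $s_2$.
\end{defn}

Bigerbes on a fixed square have tensor products and inverses, and they pull back along maps of squares. A \emph{morphism} $L'\to L$ is a map $f$ of squares together with an isomorphism $L'\cong f^*L$. A map of locally split squares which is the identity on $X$ is a \emph{refinement}. Morphisms over refinements are the strong isomorphisms of \cite{KM}.

Base changes and cornerwise fiber products of locally split squares are locally split, since local sections can be pulled back and paired. The pullback of a bigerbe by a map $X'\to X$ is formed on the base change. The product of bigerbes on squares $S$ and $S'$ over $X$ is formed by pulling both back to $S\times_XS'$.

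Let $Q_1\to W^{[1,2]}$ be a line bundle with a simplicial section $q_1$ of $d_2Q_1$. Then $d_1Q_1$ is a bigerbe, with $s_1$ canonical and $s_2=d_1q_1$. In the same way, $Q_2\to W^{[2,1]}$ with a simplicial section $q_2$ of $d_1Q_2$ gives a bigerbe $d_2Q_2$.

\begin{defn}
A \emph{trivialization} of $L$ is an isomorphism of bigerbes $L\cong d_1Q_1\otimes d_2Q_2^{-1}$. Bigerbes $L$ and $L'$ over $X$ are \emph{stably isomorphic} if there are trivial bigerbes $T$ and $T'$ such that $L\otimes T$ and $L'\otimes T'$ are isomorphic on a common refinement of their squares.
\end{defn}

The use of a common refinement is the convention spelled out for gerbes in \cite[\S2.1]{KM}. Example~\ref{X:paths} shows that it is necessary.

\subsection{Presentations and the 4-class}\label{S:class}

\begin{defn}
A \emph{presentation} is a triple $w\in C^1(W)$, $b_1\in C^2(Y_1)$, $b_2\in C^2(Y_2)$ with
\[
\delta w=b_1-b_2 .
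\]
It \emph{presents} the bigerbe $L$ if $L$ has a frame $\sigma$ such that
\begin{equation}\label{E:present}
d_1\sigma=s_1,\qquad d_2\sigma=s_2,\qquad \delta\sigma=d_1d_2w .
\end{equation}
\end{defn}

\begin{prop}\label{P:present}\mbox{}
\begin{enumerate}[{\normalfont (i)}]
\item Every presentation presents a bigerbe, unique up to isomorphism.
\item Every bigerbe has a presentation.
\item If $(w,b_1,b_2)$ and $(w',b'_1,b'_2)$ present the same bigerbe, then $b_1-b'_1\in C^2(X)+\delta C^1(Y_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Since $d_1d_2(b_1-b_2)=0$, the cochain $d_1d_2w$ is a cocycle. By Lemma~\ref{L:frames} it equals $\delta\sigma$ for a framed bundle, unique up to isomorphism. The sections $s_i=d_i\sigma$ are simplicial by Lemma~\ref{L:simplicial}, and $d_2s_1=d_1s_2$.

(ii) By Lemma~\ref{L:simplicial} there is a frame $\sigma$ with $d_1\sigma=s_1$. Both differentials kill the 0-cochain $d_2\sigma-s_2$, so it equals $d_1d_2e$ by Lemma~\ref{L:dd}. After replacing $\sigma$ by $\sigma-d_1e$, we have $d_i\sigma=s_i$ for both $i$. Now $d_i\delta\sigma=\delta s_i=0$, so $\delta\sigma=d_1d_2w$ by Lemma~\ref{L:dd} again. Finally $d_1d_2\delta w=0$, so $\delta w=b_1-b_2$ by \eqref{E:lattice}.

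(iii) The two frames in \eqref{E:present} differ by a 0-cochain killed by both differentials, hence by some $d_1d_2f$. Thus $d_1d_2(w-w'-\delta f)=0$, and \eqref{E:lattice} gives $w-w'-\delta f=e_1-e_2$ with $e_i\in C^1(Y_i)$. Applying $\delta$, we find
\[
b_1-b_1'-\delta e_1=b_2-b_2'-\delta e_2\in C^2(Y_1)\cap C^2(Y_2)=C^2(X).\qedhere
\]
\end{proof}

For any presentation $\delta b_1=\delta b_2$, so this cocycle lies in $C^3(X)$ by \eqref{E:lattice}. By part (iii), its class on $X$ depends only on the bigerbe.

\begin{defn}
The \emph{characteristic class} of $L$ is $G(L)=[\delta b_1]\in H^3(X;\bbC^*)$. Its Bockstein image in $H^4(X;\bbZ)$ is the \emph{4-class} of $L$.
\end{defn}

\begin{lem}\label{L:trivial}
A bigerbe is trivial if and only if it has a presentation in which $b_1$ is exact on $W$.
\end{lem}

\begin{proof}
Let $L=d_1Q_1\otimes d_2Q_2^{-1}$. By Lemma~\ref{L:simplicial} and exactness, there are frames $\rho_i$ of $Q_i$ and cochains $w_i\in C^1(W)$ with
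\begin{equation}\label{E:trivial}
d_2\rho_1=q_1,\qquad d_1\rho_2=q_2,\qquad \delta\rho_1=d_2w_1,\qquad \delta\rho_2=d_1w_2 .
\end{equation}
Then $d_2\delta w_1=0$ and $d_1\delta w_2=0$, so $\delta w_i\in C^2(Y_i)$. The frame $d_1\rho_1-d_2\rho_2$ shows that $(w_1-w_2,\delta w_1,\delta w_2)$ presents $L$.

Conversely, a presentation with $b_1=\delta w_1$ has this form, with $w_2=w_1-w$. The cochains $d_2w_1$ and $d_1w_2$ are then cocycles, so Lemmas~\ref{L:frames} and~\ref{L:simplicial} provide $(Q_i,\rho_i,q_i)$ satisfying \eqref{E:trivial}. The trivial bigerbe so obtained has the same presentation as $L$, and is therefore isomorphic to $L$.
\end{proof}

\begin{thm}\label{T:class}\mbox{}
\begin{enumerate}[{\normalfont (i)}]
\item A morphism $L'\to L$ covering $f:X'\to X$ gives $G(L')=f^*G(L)$. In particular $G(f^*L)=f^*G(L)$. For bigerbes over $X$,
\[
G(L\otimes L')=G(L)+G(L'),\qquad G(L^{-1})=-G(L).
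\]
\item $G(L)=0$ if and only if $L$ is trivial on some refinement. The refinement can be chosen to keep $Y_1$ and $Y_2$ and to replace $W$ by the disjoint union of an open cover.
\item $G(L)=G(L')$ if and only if $L$ and $L'$ are stably isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The equations \eqref{E:present} are preserved by pullback along maps of squares, by sums and by negatives.

(ii) If $L$ is trivial on a refinement, then $G(L)=0$ by (i) and Lemma~\ref{L:trivial}. Conversely, suppose $\delta b_1=\delta g$ with $g\in C^2(X)$. Subtracting $g$ from both $b_i$ gives a presentation of $L$ in which $b_1$ is a cocycle. It is then exact on the disjoint union $W'$ of some open cover of $W$. Since $W'\to W$ is locally split, replacing $W$ by $W'$ gives a refinement, and on it $L$ is trivial by Lemma~\ref{L:trivial}.

(iii) Stably isomorphic bigerbes have equal classes by (i) and (ii). Conversely, let $L$ and $L'$ have equal classes and squares $S$ and $S'$. Then $L^{-1}\otimes L'$ pulls back to a trivial bigerbe $T$ on some refinement $S''$ of $S\times_XS'$. The square $S''$ refines $S'$, and it refines $S\times_XS''$ by the graph of its map to $S$. On $S''$ we have $L\otimes T\cong L'$.
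\end{proof}

\subsection{Classes on a given square}\label{S:rep}

Say that a class $[a]\in H^r(X;A)$ is \emph{supported} by the square \eqref{E:square} if there are $b_i\in C^{r-1}(Y_i;A)$ with $\delta b_i=a$ on $Y_i$ and $b_1-b_2$ exact on $W$. This does not depend on the cocycle $a$, since adding $\delta g$ to $a$ is matched by adding $g$ to both $b_i$.

\begin{thm}\label{T:rep}
A class in $H^3(X;\bbC^*)$ is the characteristic class of a bigerbe on a given locally split square if and only if it is supported by that square.

If $X$, $Y_1$, $Y_2$ and $W$ are paracompact Hausdorff, then this statement and Theorem~\ref{T:class} also hold for the 4-class in $H^4(X;\bbZ)$.
\end{thm}

\begin{proof}
The supported classes in $H^3(X;\bbC^*)$ are by definition the classes $[\delta b_1]$ of presentations. So the first assertion is Proposition~\ref{P:present}(i) and (ii).

It remains to change coefficients. A class $[a]$ is supported exactly when $(a,a,0)$ is a coboundary in the mapping cone
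\begin{gather*}
K^r(A)=C^r(Y_1;A)\oplus C^r(Y_2;A)\oplus C^{r-1}(W;A),\\
\delta(b_1,b_2,w)=(\delta b_1,\ \delta b_2,\ b_1-b_2-\delta w).
\end{gather*}
Godement's cochains are an exact functor of the sheaf \cite[II.4.3]{Godement}. The exponential sequence $0\to\bbZ\to\bbC\to\bbC^*\to0$ therefore gives a commutative diagram whose rows are Bockstein maps:
\[
\begin{tikzcd}[row sep=small]
H^3(X;\bbC^*)\ar[r]\ar[d] & H^4(X;\bbZ)\ar[d]\\
H^3(K(\bbC^*))\ar[r] & H^4(K(\bbZ)).
\end{tikzcd}
\]
On a paracompact Hausdorff space, the sheaf of continuous complex functions is fine and has no cohomology in positive degrees. Hence $H^r(X;\bbC)=0$ and $H^r(K(\bbC))=0$ for $r\ge2$, and both rows are isomorphisms. The upper one thus matches the kernels of the vertical maps, which are the supported classes.
\end{proof}

\begin{rmk}
Every class in $H^3(X;\bbC^*)$ is supported by some square. Take for $Y_1=Y_2$ an open cover on which $a$ is exact, and for $W$ an open cover of $Y_1\times_XY_2$ on which $b_1-b_2$ is exact. So over any space the stable isomorphism classes of bigerbes form the group $H^3(X;\bbC^*)$. In particular, the 4-class identifies them with $H^4(X;\bbZ)$ only when the Bockstein map is an isomorphism.
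\end{rmk}

\subsection{Comparison with \v Cech cochains}\label{S:cech}

The theorem is now proved. We check that the criterion and the class are the ones formulated in \cite{KM}.

Given an open cover of $Z$, let $B(Z)$ be the total complex of its \v Cech cochains with values in the sheaves $\cC^\bullet$. There are inclusions
\[
\check C(Z)\longrightarrow B(Z)\longleftarrow C(Z),
\]
natural for maps of covers, and the second is a quasi-isomorphism. They induce the canonical map from \v Cech to sheaf cohomology, which in the limit over covers is bijective on paracompact Hausdorff spaces \cite[II.5.2, II.5.10]{Godement}.

Suppose a 4-class vanishes on both $Y_i$. In each of the three complexes, the class of $b_1-b_2$ in $H^3(W;\bbZ)$, taken modulo the images of the $H^3(Y_i;\bbZ)$, is independent of the cocycle and of its primitives. The inclusions carry such choices to such choices. So the vanishing of this class, which is the criterion of \cite[\S4.4]{KM}, is equivalent to the 4-class being supported.

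To define the class, \cite[\S4.3]{KM} takes compatible covers of the $W^{[m,n]}$ and the transition cocycle $c(L)=\check\delta\tau$ of local sections $\tau$ with $d_i\tau=s_i$. It then selects the class on $X$ which is cohomologous to $c(L)$ in the total complex over $m,n\ge1$, with differential $D=\delta+(-1)^rd_1+(-1)^{r+m+1}d_2$. Form the same total complex from $B$. Its cohomology is $H^\bullet(X;\bbC^*)$, because $C\to B$ is a quasi-isomorphism and $d_1$, $d_2$ are exact on $C$. For $\sigma$ as in \eqref{E:present},
\[
D(\sigma-\tau)=\delta\sigma-c(L),\qquad D(b_1-d_1w)=\delta b_1-\delta\sigma .
\]
Thus $c(L)$ is cohomologous to $\delta b_1$, and the two definitions agree whenever such covers exist.

\begin{rmk}
The existence of these covers is deduced in \cite{KM} from the last lemma of its \S1.2, according to which every cover of $Y^{[k]}$ is refined by fiber products of sets from a cover of $Y$. That fails for the map from $\bbR$ to a point. The cover of $\bbR^2$ by the discs with center $p$ and radius $1/(1+|p|)$ has no such refinement, since for a fixed nonempty open $V$ and large $t$ the set $V\times\{t\}$ lies in none of them. The proof above does not depend on any statement of this kind.
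\end{rmk}

\section{The need for refinement}\label{S:refine}

\subsection{Triviality on a fixed square}

If $G(L)=0$, then $L$ has a presentation with $\delta b_1=0$, as in the proof of Theorem~\ref{T:class}. For such a presentation put
\[
\kappa(L)=[b_1]\in H^2(W;\bbC^*)/\operatorname{im}H^2(X;\bbC^*).
\]
This is well defined by Proposition~\ref{P:present}(iii). It is additive and natural under maps of squares.

\begin{prop}\label{P:kappa}
A bigerbe is trivial on its own square if and only if $G(L)=0$ and $\kappa(L)=0$.
\end{prop}

\begin{proof}
Necessity follows from Lemma~\ref{L:trivial}. If both classes vanish, then $b_1=g+\delta w_1$ on $W$ for a cocycle $g$ on $X$. Subtract $g$ from both $b_i$ and apply the same lemma.
\end{proof}

In particular, no refinement is needed when $H^2(X;\bbC^*)\to H^2(Y_1;\bbC^*)$ is onto. This holds for the Brylinski--McLaughlin bigerbes of \cite[\S5.3]{KM}, where $Y_1\to X$ is the based or the free path fibration of a manifold. The obstruction $\kappa$ does not appear in \cite[\S4.3]{KM} because the description of coboundaries there omits the component in $\check C^2(W)$.

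\subsection{Examples}

The first example uses none of the preceding results.

\begin{ex}\label{X:sphere}
\emph{A bigerbe with zero 4-class need not be trivial on its own square.} With $\bbT=\bbR/\bbZ$, take
\[
X=S^2,\qquad Y_1=Y_2=S^2\times\bbT,\qquad W=S^2\times\bbT\times\bbR,
\]
and send $(x,t,v)\in W$ to $(x,t)\in Y_1$ and $(x,t+v)\in Y_2$. The map $W\to Y_1\times_XY_2$ is a covering, so the square is locally split. On $W^{[2,2]}$ the continuous function
\[
k=d_1d_2v=v_{11}-v_{12}-v_{21}+v_{22}
\]
is integer valued and takes the value $1$. Let $P$ be the line bundle of degree one on $S^2$, and put $L=P^k$. Since $d_ik=0$, the bundles $d_iL=P^{d_ik}$ are canonically trivial. This makes $L$ a bigerbe, and its 4-class lies in $H^4(S^2;\bbZ)=0$.

Each $W^{[m,n]}$ is a product $S^2\times F^{[m,n]}$, and the degree of a line bundle along $S^2$ is a locally constant function on $F^{[m,n]}$. The spaces $F^{[1,2]}$ and $F^{[2,1]}$ are copies of $\bbT\times\bbR^2$, so any $Q_1$ and $Q_2$ have constant degree. Hence $d_1Q_1\otimes d_2Q_2^{-1}$ has degree zero everywhere. As $L$ has degree $k$, it is not trivial.
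\end{ex}

\begin{ex}\label{X:paths}
\emph{A stable isomorphism cannot always be realized by a single morphism.} Let $X$ be a point. Let $Y_1=Y_2=M$ be the product of a circle and a 3-dimensional lens space with fundamental group $\bbZ/6$, and let $W$ be the space of paths in $M$ with its two endpoint maps. This square is locally split. The endpoint maps are homotopic homotopy equivalences, so they induce the same isomorphism from
\[
H^2(M;\bbC^*)\cong H^3(M;\bbZ)\cong\bbZ\oplus\bbZ/6
\]
to $H^2(W;\bbC^*)$. Every cocycle $b\in C^2(M)$ therefore belongs to a presentation $(w,b,b)$, with $G=0$ and $\kappa=[b]$.

Choose $L$ and $L'$ in this way, with $\kappa$ of orders $2$ and $3$. Tensoring with a trivial bigerbe pulls $\kappa$ back to the product of $W$ with a nonempty space, which preserves its order. No homomorphism takes an element of one of these orders to an element of the other. So for trivial $T$ and $T'$ there is no morphism between $L\otimes T$ and $L'\otimes T'$ in either direction, although $G(L)=G(L')$.
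\end{ex}

\end{document}
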